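\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Gravitational Wave Signal Denoising and Merger Time Prediction Beyond the 30-Day Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Telescopes can catch the merger of a massive black hole binary only if its time is announced in advance. Recent alert pipelines read about a month of data or less, and their accuracy is known from simulations. We prove an explicit bound on the merger time error of a matched filter, valid at finite signal-to-noise ratio (SNR) and including every secondary maximum of the likelihood. It approaches the limit for all predictors as the SNR grows. We evaluate it for a post-Newtonian inspiral with a spin-orbit term in Taiji acceleration noise, taking the detector response as known. For a chirp mass of $10^5M_\odot$ and a 30-day SNR of 50, a 79-day filter predicts the merger ten days ahead to within one hour, with probability at least 91\%. In the same model, no predictor restricted to 30 days can guarantee more than 84\%. For very loud, heavy sources, a long enough record reduces the error by a factor of more than 19.
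\end{abstract}

\maketitle

\section{\label{sec:intro}INTRODUCTION}

The planned space missions LISA, Taiji and TianQin \cite{lisa,taiji,tianqin} will follow the gravitational waves (GWs) of massive black hole binaries (MBHBs) for weeks or months before they merge. Some mergers should have short-lived electromagnetic counterparts. An early estimate of the merger time $t_c$ lets observers reserve telescopes, and lets the mission postpone maintenance \cite{mangiagli,deng}.

Several pipelines address this need. Ruan and Guo \cite{ruan} detect the inspiral with a neural network. Xu \textit{et al.} \cite{xu}, whose work is our starting point, denoise 30 days of data and regress $t_c$ on the output. For signal-to-noise ratios (SNRs) of 10 to 50 and lead times up to ten days, 89.1\% of their predictions fall within 24 hours. Their errors are largest at their lowest chirp mass, $10^5M_\odot$. Cabourn Davies \textit{et al.} \cite{cd} apply zero-latency matched filtering and Bayesian inference to 30-day segments, and the search has since been extended to data with gaps \cite{inpaint}. With two-week segments, Deng \textit{et al.} \cite{deng} reach about two hours at a lead time of two days, and eight hours at twelve days for their loudest source. The recent pipelines TRUFFLE \cite{truffle} and HERON \cite{heron} produce rapid posteriors from six days and one month of data, respectively.

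These accuracies are empirical. Fisher-matrix forecasts \cite{mangiagli} do not supply a guarantee, since they hold only at an unspecified high SNR \cite{abuse}. Bounds of Ziv--Zakai type \cite{zz,nv} hold at every SNR but limit the error only from below. The distribution of the maximum-likelihood estimator can be studied by counting stationary points of the likelihood \cite{skovgaard,pazman,beyond,green}, and we use this idea. To turn the count into an upper bound, one must control the mismatch between arbitrarily distant templates, for which the metric and its refinements \cite{allen} are only approximations.

In this work we prove a global mismatch inequality that provides this control. It gives explicit bounds on the denoising error (Theorem~\ref{th:denoise}) and the merger time error (Theorem~\ref{th:time}) for any number of free post-Newtonian (PN) coefficients. We then show that the customary window is itself an obstacle. At a 30-day SNR of 50, a longer filter meets a one-hour tolerance more reliably than any 30-day predictor can, including an ideal network or an exact Bayesian analysis (Theorem~\ref{th:taiji}). That the faint early inspiral can be informative has been noted for line-of-sight accelerations \cite{wu}. To our knowledge, the finite-SNR guarantee and this separation are new.

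Our model is simpler than the simulations of Ref.~\cite{xu}, and the numerical guarantee begins at the top of their SNR range. One hour and 24 hours are therefore not scores on a common test set. The comparison that we prove is with all 30-day predictors in one model. No simulations are reported, and all numbers follow from the displayed formulas.

Section~\ref{sec:data} specifies the data and Sec.~\ref{sec:method} the predictor. Section~\ref{sec:strategy} proves four lemmas, Sec.~\ref{sec:results} contains the results, and Sec.~\ref{sec:summary} discusses their limits.

\section{\label{sec:data}Data preparations}

We keep the dominant harmonic in the stationary phase approximation. As in most pre-merger forecasts, a time window is represented by a fixed frequency band. Its upper edge $f_e$ is the GW frequency at the time of the alert. Let $x\in[-1,1]$ be a smooth coordinate on the band. For a known detector response, the whitened channels combine into
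\begin{equation}
dY(x)=A(x)e^{i\Psi(x)}dx+dW(x).
\label{eq:data}
\end{equation}
The real and imaginary parts of $W$ are independent standard Brownian motions, and $\int A^2dx$ is the squared SNR. The shape of $A>0$ is known, but its scale need not be.

After removal of any known terms, the phase $\Psi$ lies in a real vector space $V$ of smooth functions, of dimension $n$. This space is spanned by $1$, $f/f_e$ and the PN terms with unknown coefficients. Write $T(p)$ for the coefficient of $f/f_e$ in $p\in V$, so that $t_c=T(\Psi)/(2\pi f_e)$.

For numerical statements we use the 1.5PN phase \cite{cf}. In terms of $z=(f_e/f)^{2/9}\ge1$,
\begin{equation}
\Psi=\text{const}+2\pi f_et_c\,z^{-9/2}+\psi_0z^{15/2}+\psi_2z^{9/2}+\psi_3z^3 ,
\label{eq:phase}
\end{equation}
where, with $G=c=1$,
\begin{equation}
\psi_0=\tfrac{3}{128}(\pi\mathcal Mf_e)^{-5/3},\quad
\psi_2=\tfrac{20}{9}\big(\tfrac{743}{336}+\tfrac{11}{4}\eta\big)v^2\psi_0,\quad
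\psi_3=4(\beta-4\pi)v^3\psi_0 .
\label{eq:psi}
\end{equation}
Here $\mathcal M$ is the redshifted chirp mass, $\eta$ the symmetric mass ratio, $\beta$ the spin-orbit parameter, and $v^3=\pi\mathcal Mf_e\eta^{-3/5}$. We first take $\psi_2$ as known, which essentially fixes the mass ratio. Then
\begin{equation}
V=\operatorname{span}\{1,\,z^{-9/2},\,z^{3},\,z^{15/2}\}.
\label{eq:V}
\end{equation}
Corollary~\ref{cor:q} treats an unknown mass ratio.

For the noise we take the low-frequency acceleration term of the Taiji design used in Ref.~\cite{xu}, $S_n\propto f^{-4}[1+(0.4\,\mathrm{mHz}/f)^2]$. With the inspiral amplitude $f^{-7/6}$, the squared SNR per unit $z$ is
\begin{equation}
\rho_{30}^2\frac{w(z)}{I},\qquad
w(z)=\frac{1}{z^{13}(1+\alpha z^9)},\qquad
I=\int_1^{z_1}w\,dz,
\label{eq:w}
\end{equation}
where $\alpha=(0.4\,\mathrm{mHz}/f_e)^2$ and $z_1=4^{1/12}$.

We convert windows to bands with the leading-order law, in which the time to merger is proportional to $z^{12}$. Ten days before the merger, a 30-day window is the band $1\le z\le z_1$, and $\rho_{30}$ is its SNR. The band $1\le z\le1.2$ is a 79-day window. At this lead time $f_e=0.673\,(\mathcal M/10^5M_\odot)^{-5/8}$\,mHz. The \emph{reference case} is $f_e=0.673$\,mHz, for which $\alpha=0.35326$ and $1/(2\pi f_e)=236.5$\,s.

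\section{\label{sec:method}Methodology}

The workflow consists of an optional taper followed by a matched filter. Choose a continuous probability density $\nu$ on $[-1,1]$, positive in the interior, and a number $\rho$ with $\rho^2\nu\le A^2$. Put $g=\rho\sqrt\nu/A$ and replace $dY$ by $g\,dY+\sqrt{1-g^2}\,dW'$, where $W'$ is an independent copy of $W$. The new data obey Eq.~\eqref{eq:data} with $A=\rho\sqrt\nu$.

If $\rho$ is a fixed fraction of the SNR, this step needs only the shape of $A$. For $\nu\propto A^2$ one may take $g=1$ and leave the data unchanged. Other choices discard some information in exchange for constants that can be evaluated by hand.

Write $\av{F}=\int F\nu\,dx$ and $\|F\|^2=\av{F^2}$, and let $\tilde p=p-\av p$. The search region $\Theta$ is a bounded open subset of $\{p\in V:\av p=0\}$, with $(n-1)$-dimensional volume $\mathcal V$ in this norm. Templates have phases $\Psi'$ with $\tilde\Psi'\in\Theta$ and an arbitrary constant part modulo $2\pi$. We let $\hat\Psi$ be the highest local maximum of
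\begin{equation}
Z=\operatorname{Re}\int\sqrt\nu\,e^{-i\Psi'}dY .
\end{equation}
The denoised waveform is $\sqrt\nu e^{i\hat\Psi}$, and the prediction is $\hat t_c=T(\hat\Psi)/(2\pi f_e)$. The absence of a local maximum counts as a failure.

Two constants govern the performance. The first gives the Fisher error $\sigma$:
\begin{equation}
K=\max_{0\ne p\in V}\frac{|T(p)|}{\|p\|},\qquad \sigma=\frac{K}{2\pi f_e\rho}.
\end{equation}
The second is any number $B$ such that, for all $p\in V$ and $|x|<1$,
\begin{equation}
\Gamma_p(x):=\frac{p'(x)}{\nu(x)}\int_x^1\tilde p\,\nu\,dx'\le B\|\tilde p\|^2 .
\label{eq:B}
\end{equation}
If $\nu$ is bounded away from zero, such a $B$ exists because $V$ is finite-dimensional. We assume throughout that $\Theta$ contains the closed ball of radius $R_*=2/\sqrt{3(B+1)}$ about the true $\tilde\Psi$.

\section{\label{sec:strategy}Proof strategy}

We first show that every template is close to the signal, has a substantial mismatch, or has a large expected gradient of $Z$. We then count the local maxima that noise can create.

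Label templates by the phase error $p=\Psi'-\Psi$, and let $b_0=1,b_1,\dots,b_{n-1}$ be an orthonormal basis of $V$. Define the mismatch $M$ and a vector $s\in\mathbb R^n$ by
\begin{equation}
M=\av{1-\cos p},\qquad s_k=\av{b_k\sin p}.
\end{equation}
Write $\av{e^{ip}}=m e^{i\varphi}$ with $m\ge0$ and $\varphi\in(-\pi,\pi]$, taking $\varphi\equiv\av p$ if $m=0$. Set
\begin{equation}
r^2=\varphi^2+\|\tilde p\|^2 .
\end{equation}
At fixed $\tilde p$, the angle $\varphi$ is a translate of $\av p$. The change to coordinates $(\varphi,\tilde p)$ therefore preserves volume.

The function $\Gamma_p$ is a Stein kernel \cite{stein}. The integral in Eq.~\eqref{eq:B} vanishes at both ends of the band, so integration by parts gives
\begin{equation}
\av{\tilde p\,F(p)}=\av{\Gamma_pF'(p)}
\label{eq:stein}
\end{equation}
for smooth $F$. In particular $\av{\Gamma_p}=\|\tilde p\|^2$, and hence $B\ge1$.

\begin{lemma}[Global mismatch inequality]\label{lem:global}
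Every $p\in V$, however large, satisfies
\begin{equation}
r(1-BM)\le|s|\le\sqrt{2M}\le r .
\end{equation}
If $M<1$, then also $|s_0|\ge(1-M)|\varphi|$.
\end{lemma}

\begin{proof}
We have $M=1-m\cos\varphi$ and $s_0=m\sin\varphi$. If $M<1$, then $|\varphi|<\pi/2$ and $|s_0|=(1-M)|\tan\varphi|\ge(1-M)|\varphi|$. Equation~\eqref{eq:stein} with $F=\sin$ gives
\begin{equation}
\av{\tilde p\sin p}=\|\tilde p\|^2-\av{\Gamma_p(1-\cos p)}\ge\|\tilde p\|^2(1-BM).
\end{equation}
So $(s_1,\dots,s_{n-1})$ has length at least $\|\tilde p\|(1-BM)$. When $BM<1$ these two bounds give the first inequality, which is trivial otherwise.

Bessel's inequality gives $|s|^2\le\av{\sin^2p}\le2M$. Finally, $m\ge\av{\cos\tilde p}\ge1-\|\tilde p\|^2/2$, so $M=(1-m)+m(1-\cos\varphi)\le r^2/2$.
\end{proof}

Thus any template with $M<1/B$ has $r\le\sqrt{2M}/(1-BM)$. As $M\to0$ this recovers the metric approximation with its exact constant.

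\begin{lemma}\label{lem:moments}
For $p\in V$, $\av{p^4}\le3(B+1)\|p\|^4$. The function $S=\sum_kb_k^2$ satisfies $\av{S^2}\le 2n-1+(n^2-1)B$.
\end{lemma}

\begin{proof}
Put $t=\|\tilde p\|$ and $\bar p=\av p$. By Eq.~\eqref{eq:stein}, $\av{\tilde p^4}=3\av{\Gamma_p\tilde p^2}\le3Bt^4$. Hence
\[
4|\bar p\av{\tilde p^3}|\le4\sqrt{3B}\,|\bar p|t^3\le6B\bar p^2t^2+2t^4 ,
\]
and $\av{p^4}\le\bar p^4+6(B+1)\bar p^2t^2+(3B+2)t^4$. This proves the first claim.

Next average $\av{\tilde p^4}\le3Bt^4$ over $\tilde p=\sum_{k\ge1}\xi_kb_k$ with independent standard normal $\xi_k$. The result is $\av{(S-1)^2}\le(n^2-1)B$. Since $\av S=n$, the second claim follows.
\end{proof}

Call a local maximum $p$ of $Z$ \emph{competitive} if $Z(p)\ge Z(0)$. Define
\begin{equation}
C=\exp\frac{2n-1+(n^2-1)B}{2\rho^2},\qquad D=C\Big(\frac{\rho^2}{2\pi}\Big)^{n/2}.
\end{equation}

\begin{lemma}\label{lem:rice}
The expected number of competitive maxima in a set of templates is at most the integral over that set of either of
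\begin{equation}
De^{-\rho^2|s|^2/2},\qquad De^{-\rho^2(2M+|s|^2)/8}.
\label{eq:rice}
\end{equation}
\end{lemma}

\begin{proof}
At a fixed template $\Psi'$, the real and imaginary parts $dU$ and $dU'$ of $e^{-i\Psi'}dW$ are independent white noises. The noise in $\partial_kZ$ is $\int\sqrt\nu\,b_k\,dU'$, which has identity covariance. The noise in $H=-\nabla^2Z$ is $\int\sqrt\nu\,b_kb_l\,dU$. Thus $H$ and $\nabla Z$ are independent.

Because $Z$ is smooth and its gradient has a nondegenerate law, its critical points are almost surely nondegenerate. The weighted Kac--Rice formula \cite[Theorem 6.4 and Proposition 6.5]{aw} states that the expected sum of a continuous weight $G\ge0$ over the local maxima in a set is the integral of
\[
\E\big[G\det H\;1_{H\succ0}\,\big|\,\nabla Z=0\big]\times(\text{density of $\nabla Z$ at }0).
\]

Take $G=e^{\kappa\rho[Z(p)-Z(0)]}$ with $0\le\kappa\le1$, so that $G\ge1$ at competitive maxima. The difference $Z(p)-Z(0)$ has mean $-\rho M$ and variance $2M$, so $\E G=e^{-\kappa(1-\kappa)\rho^2M}$. Weighting the Gaussian law by $G/\E G$ keeps its covariance and moves the mean of the data to $\rho\sqrt\nu\,[(1-\kappa)e^{i\Psi}+\kappa e^{i\Psi'}]$.

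Under this law $\nabla Z$ has mean $-(1-\kappa)\rho s$. The trace of $H$ has mean $\rho\av{S[(1-\kappa)\cos p+\kappa]}\le n\rho$ and variance $\av{S^2}$. For $H\succ0$,
\[
\det H\le(\operatorname{tr}H/n)^n\le\rho^n\exp(\operatorname{tr}H/\rho-n).
\]
By Lemma~\ref{lem:moments}, the right side has expectation at most $C\rho^n$. The integrand is therefore at most
\[
D\exp\big[-\kappa(1-\kappa)\rho^2M-(1-\kappa)^2\rho^2|s|^2/2\big].
\]
Take $\kappa=0$ and $\kappa=1/2$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\ell=\rho R_*/3$, and let $\chi_n$ be the length of a standard normal vector $\xi\in\mathbb R^n$. A competitive maximum exists except with probability at most
\begin{equation}
\Delta_0=\inf_{0<t<\ell}\frac{\E(\chi_n-t)_+}{\ell-t}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices that $Z(p)<Z(0)$ on the sphere $\|p\|=R_*$, since the maximum over the ball is then interior. On this sphere, Lemma~\ref{lem:moments} gives $M\ge R_*^2/2-\av{p^4}/24\ge R_*^2/3$. Let $N_p$ be the noise in $Z(p)-Z(0)$, and let $N=\sup N_p/R_*$ over the sphere. Failure requires $N\ge\ell$.

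We have $\E(N_p-N_q)^2=\av{|e^{ip}-e^{iq}|^2}\le\|p-q\|^2$. The Sudakov--Fernique inequality with equal means \cite{vitale,chatterjee} says that, of two Gaussian processes with the same mean function, the one with larger increments has the larger expected supremum. Apply it to $N_p/R_*-t$ and $p\cdot\xi/R_*-t$ on the sphere, adjoining the point $p=0$ with value zero. It gives $\E(N-t)_+\le\E(\chi_n-t)_+$. Markov's inequality completes the proof.
\end{proof}

\section{\label{sec:results}Results}

Let $Q$ be the standard normal upper tail. Fix $0<\epsilon\le1/6$ and put $\Lambda=\rho^2/(8B)$ and $N_0=C(4\Lambda)^{n/2}/(n/2)!$. Define $\Delta=\Delta_0+\dots+\Delta_4$, where
\begin{gather}
\Delta_1=N_0e^{-8\epsilon(1-\epsilon)^2\Lambda},\qquad
\Delta_2=2^{n/2}N_0e^{-\Lambda},\qquad
\Delta_3=(4\Lambda)^{n/2}N_0e^{-3\Lambda/2},\nonumber\\
\Delta_4=D\mathcal V\Big[\frac{8\sqrt\pi}{\rho}e^{1/2-2\Lambda}+2\pi e^{-\rho^2/8}\Big].
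\end{gather}

\subsection{Signal denoising}

\begin{theorem}\label{th:denoise}
With probability at least $1-\Delta$, the estimate $\hat\Psi$ is a competitive maximum with $r^2\le2\epsilon/B$. The overlap of the denoised waveform with the tapered signal is then at least $1-\epsilon/B$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exist}, $\hat\Psi$ is competitive except with probability $\Delta_0$. Put $\zeta=Br^2$. The integral of $D$ over $\zeta\le\zeta_0$ is at most $N_0\zeta_0^{n/2}$. We bound the expected number of competitive maxima with $\zeta>2\epsilon$ by Lemma~\ref{lem:rice}.

For $2\epsilon<\zeta\le1$, Lemma~\ref{lem:global} gives $|s|\ge r(1-Br^2/2)$. This function of $r$ is concave, so it is smallest at an endpoint. Hence $\rho^2|s|^2/2\ge\Lambda\min\{8\epsilon(1-\epsilon)^2,1\}$. The first entry is the smaller for $\epsilon\le1/6$, and the first bound in Eq.~\eqref{eq:rice} gives $\Delta_1$.

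For $\zeta>1$ we use the second bound. Lemma~\ref{lem:global} gives $2M\ge2/B-2|s|/(Br)$. Minimizing over $|s|$ yields
\begin{equation}
\frac{\rho^2}{8}\big(2M+|s|^2\big)\ge\Lambda\Big(2-\frac1\zeta\Big),\qquad
\frac{\rho^2}{8}\Big(2M+\frac{|s|^2}{2}\Big)\ge\Lambda\Big(2-\frac2\zeta\Big).
\label{eq:far}
\end{equation}
The first inequality gives $\Delta_2$ on $1<\zeta\le2$ and $\Delta_3$ on $2<\zeta\le4\Lambda$.

Now let $\zeta>4\Lambda$. If $M\le1/2$, then $|s|^2/2\ge\varphi^2/8$. By the second inequality in Eq.~\eqref{eq:far}, the exponent is then at least $2\Lambda-1/2+\rho^2\varphi^2/64$. If $M>1/2$, it is at least $\rho^2/8$. Integration over $\varphi$ and $\Theta$ gives $\Delta_4$.

Finally, the overlap is $1-M\ge1-r^2/2$.
\end{proof}

\subsection{Merger time prediction}

\begin{theorem}\label{th:time}
Let $u>0$.

(a) The predictor of Sec.~\ref{sec:method} satisfies
\begin{equation}
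\Prob\big(|\hat t_c-t_c|\ge u\sigma\big)\le\frac{2C}{(1-\epsilon)^n}\,Q\big((1-\epsilon)u\big)+\Delta .
\label{eq:main}
\end{equation}

(b) Compute $\sigma$ without a taper. For every $J\ge2$ there are $J$ signals, with merger times spaced by $2u\sigma$, such that every predictor using this band satisfies, for at least one of them,
\begin{equation}
\Prob\big(|\hat t_c-t_c|\ge u\sigma\big)\ge2(1-1/J)\,Q(u).
\end{equation}
This remains true if $K$ is replaced by any positive lower bound on it.
\end{theorem}

\begin{proof}
(a) On $Br^2\le2\epsilon$ we have $|s|\ge(1-\epsilon)r$. The expected number of competitive maxima there with $|T(p)|\ge uK/\rho$ is at most the integral of $De^{-\rho^2(1-\epsilon)^2r^2/2}$ over those two half-spaces. Since $T$ is a linear function of $\tilde p$ of norm $K$, this is at most the first term of Eq.~\eqref{eq:main}. Theorem~\ref{th:denoise} covers all other outcomes.

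(b) This is the Ziv--Zakai argument \cite{zz}. Choose $p$ with $T(p)=2uK/\rho$ and $\|p\|\le2u/\rho$, and take the phases $\Psi+jp$ for $j=1,\dots,J$. Adjacent signals are at distance at most $2u$ in units of the noise. The two error probabilities of any test between them therefore sum to at least $2Q(u)$.

Apply this to the test that compares $\hat t_c$ with the midpoint of their merger times, and sum over the $J-1$ pairs. For each signal the errors toward its two neighbors are disjoint events, and both imply $|\hat t_c-t_c|\ge u\sigma$.
\end{proof}

Without a taper, and with $\epsilon=(n+3)B\rho^{-2}\ln\rho$, the right side of Eq.~\eqref{eq:main} is $2Q(u)+O(\rho^{-2}\ln\rho)$ uniformly in $u$. By part (b), the leading term cannot be improved.

\subsection{Ten days before the merger}

We now take the space \eqref{eq:V} and the noise \eqref{eq:w}. The filter uses the 79-day band, with $z=1.1+0.1x$ and $\nu=(1-x)/2$.

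\begin{theorem}\label{th:taiji}
Let $\mathcal V\le10^6$, and let $\Theta$ contain the ball of radius $0.3$ about the true signal.

(a) If $\rho\ge41.2$, then $|\hat t_c-t_c|<627/(2\pi f_e\rho)$ with probability at least $0.91$. The overlap with the tapered signal exceeds $0.99$ with probability at least $0.97$.

(b) One may take $\rho=0.824\rho_{30}$ in the reference case, and $\rho=0.652\rho_{30}$ for any $f_e$. In the reference case with $\rho_{30}\ge50$, therefore,
\begin{equation}
\Prob\big(|\hat t_c-t_c|\ge(50/\rho_{30})\ \mathrm{h}\big)\le0.09 .
\label{eq:hour}
\end{equation}

(c) In the reference case there are five signals such that, for every predictor using only the 30-day band, the probability in Eq.~\eqref{eq:hour} exceeds $0.16$ for at least one of them.
\end{theorem}

\begin{proof}
\emph{Step 1: $V$ is close to the cubic polynomials.}
Let $\theta=z\,d/dz$ and $L=\theta(\theta-3)(\theta-15/2)$. Every $p\in V$ satisfies $Lp=-405\,T(p)z^{-9/2}$ and $(\theta+9/2)Lp=0$. If $z\propto y=1+\delta x$ and primes denote $d/dx$, these equations read
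\begin{gather}
-405\,T(p)\,z^{-9/2}y^{-3}=\frac{p'''}{\delta^3}-\frac{15\,p''}{2\delta^2y}+\frac{13\,p'}{\delta y^2},\label{eq:T}\\
p''''=\frac{143}{4}\delta^2\Big(\frac{p''}{y^2}-\frac{2\delta p'}{y^3}\Big).\label{eq:ode}
\end{gather}
On the 79-day band $\delta=1/11$ and $z=1.1y$, so $|p''''|\le0.3575|p''|+0.0715|p'|$.

The orthonormal polynomials of $\nu$ are the Jacobi polynomials \cite{szego}
\[
e_j=(j+1)^{-1/2}\sum_{k\le j}(2k+1)P_k ,
\]
where $P_k$ are the Legendre polynomials. In particular
\[
e_1=\tfrac{1}{\sqrt2}(3x+1),\quad e_2=\tfrac{\sqrt3}{2}(5x^2+2x-1),\quad e_3=\tfrac14(35x^3+15x^2-15x-3).
\]
They obey $[(1-x^2)\nu e_j']'=-\lambda_j\nu e_j$ with $\lambda_j=j(j+2)$. Their $k$th derivatives are orthogonal for the weight $(1-x^2)^k\nu$. For $p=\sum c_je_j$ this gives
\[
X_k^2:=\av{(1-x^2)^k(p^{(k)})^2}=\sum_jc_j^2\prod_{i<k}(\lambda_j-\lambda_i).
\]
The series converge rapidly because $p$ is analytic.

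Let $\|p\|=1$. Separating $j\le3$ from $j\ge4$ gives $X_2^2\le180+X_4^2/144$ and $X_1^2\le15+X_4^2/3024$. Equation~\eqref{eq:ode} gives $X_4\le0.3575X_2+0.0715X_1$. The resulting bound on $X_4$, divided by $X_4$, is decreasing and is below one at $X_4=5.08$. Hence
\begin{equation}
X_4\le5.08,\qquad X_2\le13.43,\qquad X_1\le3.88 .
\label{eq:X}
\end{equation}

\emph{Step 2: $B=14.4$ is admissible.}
Let $\av p=0$ and $\|p\|=1$. The differential equation for $e_j$ gives
\[
\Gamma_p=(1-x^2)\Big(\sum c_je_j'/\lambda_j\Big)\Big(\sum c_je_j'\Big).
\]
Using $ab\le(12a+b)^2/48$, we obtain
\[
\Gamma_p\le\Big(\sum_{j\ge1}c_jh_j\Big)^2,\qquad h_j=\frac{12+\lambda_j}{\sqrt{48}\,\lambda_j}\sqrt{1-x^2}\,e_j' .
\]
The first three terms give
\[
\sum_{j=1}^3h_j^2=(1-x^2)\,\frac{943+28x+70x^2+6804x^3+11907x^4}{256}.
\]
Insert $x\le(0.78+x^2/0.78)/2$ in the two odd powers and put $t=x^2$. The sum is at most $(1-t)(3.73+10.71t+63.55t^2)$. On $[0,1]$ this cubic peaks at $t=0.614$ and is below $13.23$.

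For the remaining terms, the Legendre addition theorem gives $(1-x^2)P_k'^2\le k(k+1)/2\le(2k+1)^2/8$. Hence $(1-x^2)e_j'^2\le\frac29N^5$ with $N=j+1$, and
\[
\frac{h_j^2}{\prod_{i<4}(\lambda_j-\lambda_i)}\le\frac{N^5(N^2+11)^2}{216\,(N^2-1)^3(N^2-4)(N^2-9)(N^2-16)} .
\]
The right side is below $4.49\times10^{-4}$ at $N=5$. Its product with $N^3$ decreases, so it is below $5.01/(216N^3)$ for $N\ge6$. Its sum over $N\ge5$ is below $8.3\times10^{-4}$. By Cauchy--Schwarz and Eq.~\eqref{eq:X},
\[
\Gamma_p\le\big(\sqrt{13.23}+5.08\sqrt{8.3\times10^{-4}}\big)^2<14.4 .
\]
This also gives $R_*<0.3$.

\emph{Step 3: $K\le251$.}
Average Eq.~\eqref{eq:T} with the probability density $\frac{35}{16}(1-x^2)^3\nu$, and denote this average by $[\,\cdot\,]$. Then $[x]=-1/9$, and $|[F]|\le1.48\av{(1-x^2)^3F^2}^{1/2}$. By Jensen's inequality,
\[
405\,[z^{-9/2}y^{-3}]\ge405\,(1.1)^{-9/2}(99/98)^{15/2}>284.6 .
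\]

The right side of Eq.~\eqref{eq:T} is $1331p'''-907.5p''+907.5(\delta x/y)p''+143p'/y^2$. Orthogonality gives $[p''']=52.5c_3$, and direct evaluation gives $[e_2'']=5\sqrt3$ and $[e_3'']=5/3$. Let $\|p\|=1$. The terms $j\le3$ of $[1331p'''-907.5p'']$ sum to $68365c_3-4537.5\sqrt3\,c_2$, whose modulus is at most $68816$. The terms $j\ge4$ contribute at most $907.5(1.48)X_4/12<569$.

Since $|\delta x/y|\le|x|/10$ and $x^2(1-x^2)\le1/4$, the third term contributes at most $90.75(1.48)X_2/2<902$. The last contributes at most $143(1.21)(1.48)X_1<994$. Therefore $K\le71281/284.6<251$.

\emph{Step 4: the probabilities.}
Take $n=4$, $B=14.4$, $\epsilon=0.14$, $u=627/251$ and $\rho=41.2$. Then $\Lambda=14.735$, $C=1.0679$, $N_0=1855$ and $\ell=4.041$. In $\Delta_0$ take $t=3.76$ and use
\[
\E(\chi_4-t)_+=\tfrac t2e^{-t^2/2}+\tfrac32\sqrt{2\pi}\,Q(t).
\]
Table~\ref{tab:budget} lists the terms of Eq.~\eqref{eq:main}. Each decreases with $\rho$ for $\rho\ge41.2$. Since $\Delta\le0.028$ and $\epsilon/B<0.01$, part (a) follows from Theorems~\ref{th:denoise} and~\ref{th:time}.

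\begin{table}[htb]
\caption{\label{tab:budget}The terms of Eq.~\eqref{eq:main} at $\rho=41.2$ and $\mathcal V=10^6$, rounded upward.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Gaussian term&$\Delta_0$&$\Delta_1$&$\Delta_2$&$\Delta_3$&$\Delta_4$&Total\\
\colrule
0.0619&0.0069&0.0093&0.0030&0.0017&0.0071&0.0899
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Step 5: the SNR kept by the taper.}
In the variable $z$ the density $\nu$ is $5(12-10z)$. We may therefore take any $\rho$ with
\[
\rho^2\le\frac{\rho_{30}^2}{5I\max F},\qquad F(z)=\frac{12-10z}{w(z)} .
\]
Under the measure $z^{-13}dz$ on $[1,z_1]$, of mass $1/16$, the means of $z^{-9}$ and $z^9$ are $0.69456$ and $1.56210$. The factor $1/(1+\alpha z^9)$ is concave in $z^{-9}$ and convex in $z^9$. In the reference case, Jensen's inequality gives
\begin{equation}
0.04027\le I\le0.04143 .
\label{eq:I}
\end{equation}
With $\gamma=\alpha z^9/(1+\alpha z^9)$,
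\[
\frac{d^2\ln F}{dz^2}=-\frac1{(1.2-z)^2}+\frac{81\gamma(1-\gamma)-13-9\gamma}{z^2}<-17 .
\]
At $z=1.136$ we find $F<7.097$ and $|d\ln F/dz|<0.01$. Hence $\max F<7.1$, which allows $\rho=0.824\rho_{30}$. Equation~\eqref{eq:hour} follows because $627\times236.5\,\mathrm s/41.2<3600\,\mathrm s$.

For general $\alpha$ and $z'\le z_1$, we have $(1+\alpha z^9)/(1+\alpha z'^9)\le(\max\{z,z_1\}/z')^9$. Thus
\[
IF\le(12-10z)z^{13}\max\{z,z_1\}^9\,\frac{1-4^{-7/4}}{21}.
\]
The maxima of $(12-10z)z^{22}$ and $(12-10z)z^{13}z_1^9$ are below $10.833$ and $9.9$. This allows $\rho=0.652\rho_{30}$ and proves (b).

\emph{Step 6: the 30-day band.}
On this band write $z=z_m(1+\delta x)$, with $z_m=1.061231$ and $\delta=0.057698$. Let $p\in V$ agree with $\Pi=x^3-\frac35x$ through third order at $x=0$. Such a $p$ exists because $V$ is the solution space of Eq.~\eqref{eq:ode}. Equation~\eqref{eq:T} at $x=0$ gives
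\[
|T(p)|=z_m^{9/2}\,(6\delta^{-3}-7.8\,\delta^{-1})/405>100.3 .
\]

Equation~\eqref{eq:ode} now gives $|p''''|\le0.135|p''|+0.017|p'|$. By Taylor's theorem, $E=\sup|p''''|$ satisfies $E\le0.135(6+E/2)+0.017(2.4+E/6)$, so $E<0.916$. Substituting once more gives $|p''''|\le0.81|x|+0.106$, and therefore $|p-\Pi|\le0.0112x^4$.

The untapered density is $\omega\,dx/2$, with $\omega=(z_1-1)w/I$. It is convex, since
\[
\frac{z^2}{w}\frac{d^2w}{dz^2}=(13+9\gamma)(14+9\gamma)-81\gamma(1-\gamma)>0 .
\]
By Eq.~\eqref{eq:I}, the values of $\omega$ at $x=-1,0,1$ are at most $2.248$, $0.877$ and $0.339$. Its even part is thus at most $0.877+0.417|x|$. Using $\int_0^1\Pi^2dx=4/175$ and $\int_0^1x\Pi^2dx=3/200$, we obtain
\begin{equation}
\|p\|\le\Big(0.877\,\frac4{175}+0.417\,\frac3{200}\Big)^{1/2}+0.0112\Big(\frac{1.294}{9}\Big)^{1/2}<0.1665 .
\label{eq:norm30}
\end{equation}
Hence $K\ge600$ on the 30-day band. With this value the tolerance in Eq.~\eqref{eq:hour} corresponds to $u<1.27$. Theorem~\ref{th:time}(b) with $J=5$ gives a failure probability of at least $1.6\,Q(1.27)>0.16$.
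\end{proof}

For heavier sources, parts (a) and (b) apply once $\rho_{30}\ge64$. The guaranteed error ten days ahead is then below 4.2 hours at $10^6M_\odot$ and 18 hours at $10^7M_\odot$. These figures extrapolate the noise law below $0.1$\,mHz.

The five signals in (c) need no extreme parameters. At $\rho_{30}=50$ their merger times span eight hours. Applying $\theta(\theta-15/2)(\theta+9/2)$ to $p$ at $x=0$ shows that its $z^3$ coefficient is $2.6\,T(p)$, so their values of $\psi_3$ span about 317 rad. Dimensionless spins in $[-0.99,0.99]$ allow a span of 325 rad at equal masses, and more at unequal masses. A thin tube around the five signals is a single admissible $\Theta$.

The volume $10^6$ also permits a broad search. Let $k_i\in\{-\frac92,0,3,\frac{15}2\}$, whose pairwise differences have product $41006.25$. The Harish-Chandra--Itzykson--Zuber formula \cite{iz} expresses $\det(z_j^{k_i})$ as the product of the Vandermonde determinants of $k_i$ and $\ln z_j$, divided by 12, times an average of $\exp\sum k_id_i$ with $0\le d_i\le\ln1.2$. Thus
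\[
|\det(z_j^{k_i})|\le\frac{41006.25}{12}\,(1.2)^{21/2}\,10^{-6}\prod_{i<j}|x_i-x_j| .
\]
Squaring and averaging over the four points compares the Gram determinant of the $z^{k_i}$ with that of $1,x,x^2,x^3$, which is $(0.012442)^2$. It follows that $\mathcal V$ is at most $2.9\times10^{-4}$ times the volume in $(2\pi f_et_c,\psi_0,\psi_3)$. In the reference case, where $\psi_0\approx2190$, a box of five days by 1500 rad by 1200 rad is admissible.

\subsection{Unknown mass ratio and longer windows}

At $\mathcal M=10^5M_\odot$, Eq.~\eqref{eq:psi} gives $252\le\psi_2\le331$ for all mass ratios from $0.1$ to $1$, the range of Ref.~\cite{xu}. A filter that assumes the central value has an error $\chi$ in $\psi_2$ with $|\chi|\le40$.

\begin{corollary}\label{cor:q}
In the reference case let $\rho_{30}=50$ and $|\chi|\le40$. Suppose the conditions on $\Theta$ in Theorem~\ref{th:taiji} hold for the shifted phase $\Psi+\chi p$ constructed below. Then the error is below 80 minutes with probability at least $0.895$.
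\end{corollary}

\begin{proof}
A function orthogonal to the cubics has $X_2\le X_4/12$ and $X_1\le X_4/54.9$. By Step 1, the only such element of $V$ is zero. So there is a unique $p\in V$ for which $h=z^{9/2}-p$ is orthogonal to the cubics.

The function $h$ obeys Eq.~\eqref{eq:ode} with the extra term $-182.25\,\delta^4z^{9/2}y^{-4}$, whose modulus is below $0.02$. Hence $X_4\le0.0311X_4+0.02\sqrt{128/315}$. This gives $X_4\le0.0132$ and $\|h\|\le X_4/\sqrt{72576}\le4.9\times10^{-5}$.

Since $Lp=-20.25z^{9/2}-Lh$ and $[h''']=0$, the estimates of Step 3 give $|T(p)|\le(31.1+1.7)/284.6$. The merger time of $\Psi+\chi p$ thus differs from $t_c$ by less than 19 minutes.

The tapered signal lies within $\rho|\chi|\|h\|<0.081$ of this model signal. By the Neyman--Pearson lemma, such a shift raises a probability of $0.09$ to at most $Q(Q^{-1}(0.09)-0.081)<0.105$.
\end{proof}

The advantage of a longer window is much larger for loud sources.

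\begin{corollary}\label{cor:long}
Let $\alpha\to\infty$, as appropriate for heavy sources, and use no taper. Ten days before the merger, the last 30 days hold 91\% of the squared SNR of an unlimited record, but less than $0.3\%$ of its Fisher information on $t_c$. For a sufficiently long fixed window, as the SNR tends to infinity, the error quantiles of the matched filter are more than 19 times smaller than any 30-day predictor can guarantee.
\end{corollary}

\begin{proof}
The normalized density is $21z^{-22}$ on $[1,\infty)$, and the 30-day band has mass $1-4^{-7/4}=0.9116$. The Gram matrix of the powers $z^k$ is the Cauchy matrix $21/(21-k-k')$. Cauchy's determinant formula, as in the proof of M\"untz's theorem \cite{be}, gives
\begin{equation}
K=\sqrt{\frac{10}{7}}\prod_{k\in\{0,\,3,\,15/2\}}\frac{51-2k}{9+2k}=30.48 .
\end{equation}
Thus $2\pi f_e\rho_{30}\sigma\to29.1$ as the window grows.

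On the 30-day band the even part of $\omega$ is now at most $0.764+0.758|x|$. The calculation in Eq.~\eqref{eq:norm30} gives $\|p\|<0.175$, so $2\pi f_e\rho_{30}\sigma\ge570$. The ratio of the two errors exceeds $19$, and $19^{-2}<0.003$. The last claim follows from Theorem~\ref{th:time}, with part (a) applied to the long window and part (b), for large $J$, to the short one.
\end{proof}

\section{\label{sec:summary}Concluding remarks}

We have bounded the denoising and merger time errors of a pre-merger matched filter at finite SNR, with all secondary maxima included. The bounds depend only on the SNR, the dimension, the search volume and the two constants $K$ and $B$. In the reference case they guarantee a one-hour prediction ten days ahead, with a reliability that no analysis of the last 30 days can guarantee. A window chosen to capture most of the SNR can therefore be too short for timing.

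Several limits remain. We prove no useful numerical guarantee below $\rho_{30}=50$, so most of the SNR range of Ref.~\cite{xu} is left open. We do not improve on their detection rate or their speed. Our noise is Gaussian and omits the Galactic foreground, and a sharp frequency cut only approximates the end of a data stream \cite{cd}.

Our $t_c$ is the coalescence time of the phase model. Higher PN orders and the plunge shift it and must be modeled in practice. Theorems~\ref{th:denoise} and~\ref{th:time} allow further PN terms, but $K$ and $B$ must then be recomputed. Finally, the lower bounds remain valid when the sky position is unknown, whereas the upper bounds use the known response. Extending them to an unknown response, whose variation matters more in a longer window, is the most important next step.

\end{document}
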